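# A short proof of Russo's interpretation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Russo characterized interpretations between propositional deductive systems over different languages by morphisms between their modules of theories. The known proof combines an arity-by-arity analysis of homomorphisms of substitution monoids with the theory of projective quantale modules. We give a self-contained proof from two elementary facts: a sequent can be coded by a substitution, and the substitution $[y:=\varphi]$, for $\varphi\ne y$, is idempotent exactly when $y$ does not occur in $\varphi$. The translation and the interpretation are each recovered by an explicit formula.

## 1. The theorem and its background

### Definitions

Let $L,L'$ be propositional languages over the variables $\mathrm{Var}=\{x_1,x_2,\dots\}$. They may be infinite and may contain constants. Write $\mathrm{Fm},\mathrm{Fm}'$ for their sets of formulas, $\Sigma,\Sigma'$ for their monoids of substitutions, and $\operatorname{var}\varphi$ for the set of variables in $\varphi$. The substitutions that send variables to variables form a common submonoid $V$ of $\Sigma$ and $\Sigma'$. The letters $y,z$ denote variables.

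A **translation** is a map $\tau:\mathrm{Fm}\to\mathrm{Fm}'$ such that:

- **(T1)** $\tau\varphi=y$ if and only if $\varphi=y$.
- **(T2)** For each $n$-ary connective $c$, $n\ge0$, there is $t_c\in\mathrm{Fm}'$ with $\operatorname{var}t_c\subseteq\{x_1,\dots,x_n\}$ and $\tau(c(\varphi_1,\dots,\varphi_n))=t_c(\tau\varphi_1,\dots,\tau\varphi_n)$ for all $\varphi_i$.

It is **non-erasing** if each $t_c$ contains all of $x_1,\dots,x_n$. In that case $\operatorname{var}\tau\varphi=\operatorname{var}\varphi$ for all $\varphi$, by induction. For any map $\tau:\mathrm{Fm}\to\mathrm{Fm}'$, define $\bar\tau:\Sigma\to\Sigma'$ by $\bar\tau(\sigma)y=\tau(\sigma y)$.

A **sequent** of type $(m,k)$, where $m+k\ge1$, is a tuple of $m+k$ formulas labelled with that type. Formulas and equations are special cases. Substitutions act coordinatewise.

A **deductive system** $\mathcal S=(S,C)$ consists of the set $S$ of all sequents of certain types and a closure operator $C$ on $\mathcal P(S)$ such that $\sigma CX\subseteq C(\sigma X)$ for all $\sigma\in\Sigma$. No finitarity is assumed. We write $X\vdash Y$ for $Y\subseteq CX$ and omit braces around single sequents. For $A\subseteq\Sigma$, put $AX=\{\sigma u:\sigma\in A,\ u\in X\}$. Since $AX\subseteq A\,CX\subseteq C(AX)$,
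$$C(A\,CX)=C(AX).\tag{1}$$

The closed sets form the **module of theories** $\operatorname{Th}\mathcal S$, with operations
$$\textstyle\bigvee_iX_i=C\big(\bigcup_iX_i\big),\qquad A*X=C(AX).$$

Fix deductive systems $\mathcal S=(S,C)$ over $L$ and $\mathcal T=(T,D)$ over $L'$. For $\iota:S\to\mathcal P(T)$, put $\iota[X]=\bigcup_{u\in X}\iota(u)$. Given a monoid homomorphism $h:\Sigma\to\Sigma'$, we call $\iota$ an **interpretation along $h$** if
$$\iota(\sigma u)=h(\sigma)\,\iota(u)\qquad\text{and}\qquad X\vdash u\ \Longrightarrow\ \iota[X]\vdash\iota(u).$$
It is a **representation** if the converse implication also holds. "Along $\tau$" means along $\bar\tau$.

A **quantale homomorphism** $H:\mathcal P(\Sigma)\to\mathcal P(\Sigma')$ is a map preserving arbitrary unions, setwise products and $\{\mathrm{id}\}$. It is a **quantale translation** if:

- **(Q1)** $H$ sends singletons (the completely join-prime elements) to singletons.
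- **(Q2)** If $H(\{\sigma\})$ is idempotent, then so is $\sigma$.
- **(Q3)** $H^{-1}(A)=\{A\}$ for every $A\subseteq V$.

An **$H$-morphism** is a map $f:\operatorname{Th}\mathcal S\to\operatorname{Th}\mathcal T$ that preserves arbitrary joins and satisfies $f(A*X)=H(A)*f(X)$. In Russo's notation, it is a module morphism into $(\operatorname{Th}\mathcal T)_H$.

### Statement

**Theorem 1** (Russo [6, Theorem 7.1]). *There is an interpretation (respectively, a representation) of $\mathcal S$ in $\mathcal T$ along some non-erasing translation if and only if there are a quantale translation $H$ and an $H$-morphism (respectively, an injective $H$-morphism) $f:\operatorname{Th}\mathcal S\to\operatorname{Th}\mathcal T$.*

*More precisely, the formulas*
$$H(A)=\bar\tau[A],\qquad f(CX)=D\,\iota[X]$$
*map the pairs $(\tau,\iota)$ onto the pairs $(H,f)$, and $\iota$ is a representation exactly when $f$ is injective. All of this remains true if "non-erasing" and (Q2) are both deleted.*

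Two points of wording differ from [6]. We make the non-erasing convention explicit, and we state (Q2) for singletons only. Section 4 shows that the theorem is false otherwise, and determines what holds under the other readings.

### The known proof

For a single language, the correspondence between syntactic equivalences and isomorphisms of theory lattices goes back to Blok and Pigozzi [2] and Blok and Jónsson [1]. Galatos and Tsinakis [4] proved it for arbitrary sequents using projective modules. Gil-Férez [5] and Font and Moraschini [3] treated the same lifting problem using graded monoid actions.

For different languages, the only proof I know is Russo's. His recent account [8, Propositions 4.5 and 4.8] still obtains the result by citing [6]. That proof has two parts.

1. **Recovering $\tau$** [6, Lemmas 3.3 and 3.4, Theorem 3.5, Corollary 6.9]. A candidate for $\tau$ is shown to be well defined. Constants, unary connectives and connectives of higher arity are then examined in turn, using right zeros of auxiliary sets of substitutions and composite test substitutions. The identity $h=\bar\tau$ comes last.
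2. **Recovering $\iota$** [6, Propositions 5.2–5.4]. Cyclic projective modules are characterized, coproducts of projectives are shown to be projective, and $\mathcal P(S)$ is decomposed as such a coproduct. These results are imported from [4, Theorem 5.7, Corollary 5.9, Lemma 5.12, Theorem 5.13].

### What is new

The contribution is the proof in Section 2, which uses no external result.

The main simplification is in the first part. We obtain $h=\bar\tau$ at the outset. A single idempotence test then shows both that $\tau$ creates no variables and that it erases none. This removes the well-definedness check, the right zeros and the cases on arity. It also repairs a step of the original argument (Section 4.4).

In the second part, projectivity is replaced by an explicit formula with a two-line verification. It uses the same coding as the first part, handles all sequent types at once and needs no choice.

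The coding itself has precedents. For formulas it is the familiar device of constant endomorphisms (see [9]), and our $\tau$ is the map that Russo constructs. For sequents it makes explicit the isomorphism behind the projectivity theorem of [4], as recalled in [7, Section 2]. Substituting into the image of a generic formula is the idea of [2].

## 2. The proof

### Two observations

**Coding.** For a sequent $u$ with entries $\varphi_1,\dots,\varphi_n$, let $\langle u\rangle$ be the substitution $x_i\mapsto\varphi_{\min(i,n)}$. Let $e_u$ be the sequent of the same type with entries $x_1,\dots,x_n$. Directly from the definitions,
$$\langle u\rangle e_u=u,\qquad\langle\sigma u\rangle=\sigma\langle u\rangle,\qquad e_{\sigma u}=e_u.\tag{2}$$
For a single formula, $\langle\varphi\rangle$ sends every variable to $\varphi$.

**Idempotence.** A substitution fixes a formula exactly when it fixes each variable of that formula. Hence
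$$\sigma\text{ is idempotent}\iff\sigma\text{ fixes every variable occurring in some }\sigma z.\tag{3}$$
Let $[y:=\varphi]$ send $y$ to $\varphi$ and fix the other variables. For $\varphi\ne y$, statement (3) gives
$$[y:=\varphi]\text{ is idempotent}\iff y\notin\operatorname{var}\varphi.\tag{4}$$

### Recovering the translation

**Proposition 2.**

*(a) The maps $\bar\tau$, for $\tau$ a translation, are exactly the monoid homomorphisms $h:\Sigma\to\Sigma'$ with $h^{-1}(v)=\{v\}$ for all $v\in V$.*

*(b) A translation $\tau$ is non-erasing if and only if $\bar\tau$ reflects idempotents, that is, $\sigma$ is idempotent whenever $\bar\tau(\sigma)$ is.*

*Proof.* (a) Let $\tau$ be a translation. Then
$$\tau(\sigma\varphi)=\bar\tau(\sigma)\,\tau\varphi,\tag{5}$$
because this holds for variables and passes through connectives by (T2). Taking $\varphi=\rho y$ gives $\bar\tau(\sigma\rho)=\bar\tau(\sigma)\bar\tau(\rho)$. For $v\in V$, condition (T1) gives $\bar\tau(\sigma)=v\iff\sigma=v$. In particular, $\bar\tau$ preserves the identity.

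Conversely, given $h$, define
$$\boxed{\ \tau\varphi=h(\langle\varphi\rangle)\,x_1.\ }$$
By (2), $\tau(\sigma\varphi)=h(\sigma)\,\tau\varphi$. Since $\langle y\rangle\in V$, we have $\tau y=y$. Therefore $\tau(\sigma y)=h(\sigma)y$, which says that $h=\bar\tau$.

If $\tau\varphi=y$, then $h(\langle\varphi\rangle)=\langle y\rangle\in V$, so $\langle\varphi\rangle=\langle y\rangle$ and $\varphi=y$. This proves (T1).

If $y\notin\operatorname{var}\varphi$, then $[y:=\varphi]$ is idempotent. So is its image $[y:=\tau\varphi]$ under $h$, and hence $y\notin\operatorname{var}\tau\varphi$ by (T1) and (4). Thus $t_c:=\tau(c(x_1,\dots,x_n))$ has its variables among $x_1,\dots,x_n$. For any $\sigma$ with $\sigma x_i=\varphi_i$ for $i\le n$,
$$\tau(c(\varphi_1,\dots,\varphi_n))=h(\sigma)\,t_c=t_c(\tau\varphi_1,\dots,\tau\varphi_n).$$
This proves (T2).

(b) By (T1), $\sigma$ and $\bar\tau(\sigma)$ fix the same variables. If $\tau$ is non-erasing, then $\sigma z$ and $\bar\tau(\sigma)z$ also contain the same variables. By (3), one substitution is idempotent exactly when the other is.

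If instead some $t_c$ omits $x_i$, where $i\le n$, then by (4) the substitution $[x_i:=c(x_1,\dots,x_n)]$ is not idempotent, while its image $[x_i:=t_c]$ is. ∎

### Recovering the interpretation

Say that $\iota$ **induces** $f$ if
$$f(CX)=D\,\iota[X]\qquad\text{for all }X\subseteq S.\tag{6}$$

**Proposition 3.** *Let $h:\Sigma\to\Sigma'$ be any monoid homomorphism, and put $H(A)=h[A]$. Every interpretation along $h$ induces an $H$-morphism, and every $H$-morphism is induced by an interpretation along $h$. The interpretation is a representation exactly when the morphism is injective.*

*Proof.* An interpretation satisfies $\iota[CX]\subseteq D\,\iota[X]$. So the map on theories given by $f(Y)=D\,\iota[Y]$ satisfies (6). By (6) and (1),
$$\textstyle f\big(\bigvee_iX_i\big)=D\big(\bigcup_i\iota[X_i]\big)=\bigvee_if(X_i),$$
$$f(A*X)=D\,\iota[AX]=D\big(H(A)\,\iota[X]\big)=H(A)*f(X).$$

Conversely, given an $H$-morphism $f$, define
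$$\boxed{\ \iota(u)=h(\langle u\rangle)\,f(Ce_u).\ }$$
Here the substitution is applied elementwise, and no closure is taken afterwards. By (2), $\iota(\sigma u)=h(\sigma)\,\iota(u)$. By (1) and (2),
$$D\,\iota(u)=H(\{\langle u\rangle\})*f(Ce_u)=f(\{\langle u\rangle\}*Ce_u)=f(Cu).$$
Taking joins over $u\in X$ gives (6).

Whenever (6) holds, we have
$$X\vdash Y\iff CY\subseteq CX,\qquad\quad\iota[X]\vdash\iota[Y]\iff f(CY)\subseteq f(CX).$$
So $\iota$ is an interpretation because $f$ is monotone, and it is a representation exactly when $f$ reflects inclusion. A join-preserving map reflects inclusion exactly when it is injective, since $f(Y)\subseteq f(X)$ is equivalent to $f(X\vee Y)=f(X)$. ∎

### Proof of Theorem 1

Every set is a union of singletons. Hence the quantale homomorphisms satisfying (Q1) are exactly the maps $A\mapsto h[A]$ with $h$ a monoid homomorphism.

For these maps, (Q2) says that $h$ reflects idempotents. Condition (Q3), applied to singletons, gives $h^{-1}(v)=\{v\}$ for all $v\in V$. Conversely, this implies (Q3), because $h$ then fixes $B$ pointwise whenever $B\subseteq V$ or $h[B]\subseteq V$.

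By Proposition 2, conditions (Q1) and (Q3) therefore say that $H(A)=\bar\tau[A]$ for a translation $\tau$, and (Q2) adds that $\tau$ is non-erasing. Apply Proposition 3 with $h=\bar\tau$. ∎

The proof of the main theorem is now complete. The remaining sections cover its companion results and the wording of [6].

## 3. The companion results

Representations $\iota:S\to\mathcal P(T)$ and $\iota':T\to\mathcal P(S)$ form an **equivalence** if $D\,\iota[\iota'(w)]=Dw$ for all $w\in T$. Dropping compatibility with substitutions from the definitions gives **weak interpretations**, **weak representations** and **similarities**. Below, $H$ and $K$ are the quantale homomorphisms induced by translations $\tau$ from $L$ to $L'$ and $\tau'$ from $L'$ to $L$.

**Corollary 4.**

*(a) The systems are equivalent along $\tau,\tau'$ if and only if there is a bijective $H$-morphism whose inverse is a $K$-morphism.*

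*(b) Suppose $\tau$ is non-erasing and $H$ is onto. Then the systems are equivalent along $\tau$ and some non-erasing $\tau'$ if and only if there is a bijective $H$-morphism.*

*(c) A weak interpretation, weak representation or similarity exists if and only if there is, respectively, a join-preserving map, injection or bijection $\operatorname{Th}\mathcal S\to\operatorname{Th}\mathcal T$.*

These are Corollary 7.2 (see Section 4.3), Theorem 7.3 and Theorem 7.4 of [6]. Proposition 3 and part (a), with identity translations, also give the one-language result [6, Theorem 5.5].

*Proof.* (a) If representations $\iota,\iota'$ induce $f,g$, then (6) gives $fg(Dw)=D\,\iota[\iota'(w)]$. Every theory of $\mathcal T$ is a join of theories $Dw$, so $\iota,\iota'$ form an equivalence exactly when $fg=\mathrm{id}$. Since $f$ is injective, this means that $g=f^{-1}$. Now apply Proposition 3 in both directions.

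(b) Necessity follows from (a). For sufficiency, note that $\tau$ is onto, since $\bar\tau(\sigma)=\langle\psi\rangle$ gives $\tau(\sigma x_1)=\psi$. For each $n$-ary connective $d$ of $L'$, choose $s_d$ with $\tau s_d=d(x_1,\dots,x_n)$. Then $s_d$ is not a variable, and its variables are exactly $x_1,\dots,x_n$. So the formulas $s_d$ recursively define a non-erasing translation $\tau'$.

By (5) and induction, $\tau\tau'=\mathrm{id}$, and so $HK=\mathrm{id}$. A bijective $H$-morphism $f$ therefore satisfies $f(K(B)*X)=B*f(X)$. Thus $f^{-1}$ is a $K$-morphism, and (a) applies.

(c) Repeat the proofs of Proposition 3 and part (a), omitting the action and taking $\iota(u)=f(Cu)$. ∎

## 4. The wording of the original statements

This section shows that our formulation loses no strength. Numbering and wording refer to the arXiv version of [6].

We use the following construction twice. Given any translation $\tau$, let $\mathcal T$ be $\mathrm{Fm}'$ with the identity closure operator, and let $\mathcal S$ be $\mathrm{Fm}$ with $CX=\tau^{-1}[\tau[X]]$. By (5), $\mathcal S$ is a deductive system and $\varphi\mapsto\{\tau\varphi\}$ is a representation along $\tau$. So the theorem fails under any reading that admits a translation between two languages but no quantale translation.

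### 4.1. Erasing

In [6], $t_c$ is a formula "in the $n$ variables $x_1,\dots,x_n$". If (Q2) is kept, this must mean that all of them occur.

Indeed, let $L$ consist of one binary connective and $L'$ of one unary connective $a$. Then $t_c=a(x_1)$ defines an erasing translation. No $L'$-formula contains two distinct variables, so there is no non-erasing translation, and hence no quantale translation.

The last sentence of Theorem 1 gives the correct statement when erasing is allowed. Proposition 3 also covers interpretations along arbitrary monoid homomorphisms, as in [6, Definition 3.7].

### 4.2. The idempotence condition

Quantale translations are meant to be the homomorphisms induced by translations, and [8] defines them that way. The condition printed in [6, Corollary 6.9(ii)] is, however, stronger than (Q2):

- **(Q2\*)** If $H(A)$ is an idempotent singleton, then $A$ is an idempotent singleton.

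For $H$ induced by a non-erasing $\tau$, this holds exactly when $\tau$ is injective. If $\tau$ is injective, then so is $\bar\tau$, and (Q2\*) follows from (Q2). If $\tau\varphi=\tau\psi$ with $\varphi\ne\psi$, choose $y$ occurring in neither formula. Then $H$ sends the two-element set $\{[y:=\varphi],[y:=\psi]\}$ to an idempotent singleton.

Thus, with (Q2\*), our proof gives the theorem for *injective* non-erasing translations. In particular, it gives the "if" direction exactly as printed.

Without injectivity, the "only if" direction would be false. Let $L$ consist of two constants and $L'$ of one. The only translation is non-erasing but not injective, so no $H$ satisfies (Q1), (Q2\*) and (Q3). Our (Q2) is the condition that Russo uses for monoids in [6, Theorem 3.5(i)].

### 4.3. Equivalence needs mutually inverse isomorphisms

Corollary 7.2 of [6] asks for a bijective $H$-morphism and a bijective $K$-morphism without saying that they are mutually inverse. The following example shows that this requirement is necessary.

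Let $L$ and $L'$ consist of unary connectives named by maps $\mathbb Q\to\mathbb Q$. Both contain all constant maps. In addition, $L$ contains the shift $+1$, and $L'$ contains the shifts $+2$ and $+3$. Give the formula $a_1\cdots a_ny$ the value
$$\big((a_n\circ\dots\circ a_1)(0),\ y\big)\in\mathbb Q\times\mathrm{Var}.$$
In each language, let $X\vdash\varphi$ mean that $\varphi$ has the same value as some member of $X$. A substitution sending $y$ to $b_1\cdots b_mz$ changes the value $(q,y)$ to $((b_m\circ\dots\circ b_1)(q),z)$. So we obtain two deductive systems, and each module of theories is $\mathcal P(\mathbb Q\times\mathrm{Var})$ with this action.

Let $\tau$ send $+1$ to $+2$ and each constant map $r$ to the constant map $2r$. Then $(q,y)\mapsto(2q,y)$ gives a bijective $H$-morphism. Let $\tau'$ send $+2$ and $+3$ to two and three copies of $+1$, and fix the constant maps. Then the identity is a bijective $K$-morphism.

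Suppose the systems were equivalent along some pair of translations. The bijection of Corollary 4(a) would restrict to a permutation $F$ of the atoms $\mathbb Q\times\mathrm{Var}$. It commutes with each $\langle y\rangle$, which acts by $(q,z)\mapsto(q,y)$. Hence $F(q,y)=(g(q),y)$ for a permutation $g$ of $\mathbb Q$.

Let $M,M'$ be the monoids of maps generated by $L,L'$. Compatibility of $F$ with $\langle ax_1\rangle$ gives $gag^{-1}\in M'$ for every $a\in L$. The same argument for $F^{-1}$ gives $g^{-1}M'g\subseteq M$, so $gMg^{-1}=M'$. The injective members of $M$ and $M'$ would then form isomorphic monoids. These are the additive monoids $\{0,1,2,\dots\}$ and $\{0,2,3,\dots\}$, and only the first is generated by one element. So the systems are not equivalent.

### 4.4. The step replaced by (4)

To exclude erasing for a connective $c$ of arity greater than one, the proof of [6, Theorem 3.5] uses a fourfold composite of substitutions and asserts that its image is idempotent. In our notation that image is $\langle t_c\rangle$. It is not idempotent when, for example, $c$ is binary and $t_c=a(x_1)$. The substitution $[x_i:=c(x_1,\dots,x_n)]$ in Proposition 2(b) is a valid test in every positive arity.
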